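# A partial fraction proof of Sun's supercongruences for Domb and Almkvist–Zudilin numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z.-H. Sun evaluated four sums of Domb and Almkvist–Zudilin numbers modulo $p^2$ in terms of binary quadratic forms. He also gave three general congruences for $\sum_{k<p}\binom ak\binom{-1-a}k/(k+b)$. We derive all of these from the partial fraction expansion of one rational function. The same argument, with the Gross–Koblitz formula added, gives the refinements modulo $p^3$ that Sun conjectured for the four sums.

## 1. Introduction

The Domb and Almkvist–Zudilin numbers are
$$D_n=\sum_k\binom nk^2\binom{2k}k\binom{2n-2k}{n-k},\qquad b_n=\sum_k\binom{2k}k\binom{3k}k\binom n{3k}\binom{n+k}k(-3)^{n-3k}.$$
For a prime $p>3$ consider the six sums
$$T_3(p)=\sum_{n=0}^{p-1}\frac{D_n}{16^n},\qquad T_3(-p)=\sum_{n=0}^{p-1}\frac{D_n}{4^n},\qquad T_3(0)=\sum_{k=0}^{p-1}\frac{\binom{2k}k^2}{16^k}\frac p{3k+1},$$
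$$T_4(p)=\sum_{n=0}^{p-1}\frac{b_n}{(-27)^n},\qquad T_4(-p)=\sum_{n=0}^{p-1}\frac{b_n}{(-3)^n},\qquad T_4(0)=\sum_{k=0}^{p-1}\frac{\binom{2k}k\binom{3k}k}{27^k}\frac p{4k+1}.$$
For $d\in\{3,4\}$ and $p\equiv1\pmod d$ put
$$\tau=\begin{cases}4x^2-2p&\text{if } d=3,\ p=x^2+3y^2,\\ 4x^2-2p&\text{if } d=4,\ p\equiv1\ (\mathrm{mod}\ 12),\ p=x^2+9y^2,\\ 2p-2x^2&\text{if } d=4,\ p\equiv5\ (\mathrm{mod}\ 12),\ 2p=x^2+9y^2.\end{cases}$$
In each case $x^2$ is determined by $p$. The main theorem of [S], stated there as (1.9) and (1.10), is as follows. Its Domb case had been conjectured by Z.-W. Sun.

**Theorem 1 (Z.-H. Sun).** *Let $p>3$ be prime, $d\in\{3,4\}$ and $z\in\{0,p,-p\}$. Then*
$$T_d(z)\equiv\begin{cases}\tau\pmod{p^2}&\text{if }p\equiv1\pmod d,\\ 0\pmod{p^2}&\text{if }p\equiv-1\pmod d.\end{cases}$$

### Previous proofs

Sun first proves three general congruences [S, Theorems 2.1, 3.1, 4.1] by three different methods. For $d=3$ he then uses Lehmer's congruences for harmonic numbers and a known evaluation of $\binom{(p-1)/2}{(p-1)/6}$ modulo $p^2$. For $d=4$ he uses a contiguous relation, a duality congruence, the Chowla–Dwork–Evans congruence, and two earlier evaluations of $\sum\binom{3k}k\binom{6k}{3k}864^{-k}$ modulo $p^2$. The classes $p\equiv1,5\pmod{12}$ need separate computations.

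Mao and Liu [ML] proved the case $d=3$ modulo $p^3$. They use computer-found harmonic sum identities, congruences for Bernoulli polynomials, and an earlier evaluation of $T_3(0)$. Beukers [B] developed a general method for such congruences from modular forms and complex multiplication. It is applied to other Domb sums in [SY] and [C].

### What is new

We prove Theorem 1 for all six sums at once, in Sections 2 and 3. The proof quotes no earlier supercongruence and needs no Fermat quotients, Bernoulli numbers, computer algebra or Gross–Koblitz formula. Its outside inputs are:

- three binomial identities for $D_n$ and $b_n$, on which Sun's proof also rests;
- the basic properties of Morita's gamma function $\Gamma_p$;
- textbook identities for Gauss and Jacobi sums.

The same expansion replaces Sun's three general congruences by one product formula, with no restriction on the residues of $a$ and $b$.

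Let $\mathbb Z_p$ denote the $p$-adic integers, and let $\langle a\rangle\in\{0,\dots,p-1\}$ be the residue of $a\in\mathbb Z_p$. Write $(a)_k=a(a+1)\cdots(a+k-1)$. A congruence modulo $p^r$ means that the difference lies in $p^r\mathbb Z_p$.

**Theorem 2.** *Let $p$ be an odd prime, let $a,b\in\mathbb Z_p$ with $(b)_p\ne0$, and put $m=\langle a\rangle$. There is $w\equiv1\pmod{p^2}$ such that*
$$\sum_{k=0}^{p-1}\binom ak\binom{-1-a}k\frac1{k+b}\equiv wP\pmod{p^2},\qquad P=(-1)^m\frac{(b-a)_m\,(b+a+1)_{p-1-m}}{(b)_p}.$$

Section 4 proves this and recovers Sun's three congruences in their original form. Section 5 is a supplement that proves the following refinement.

**Theorem 3.** *In the setting of Theorem 1, if $p\equiv1\pmod d$ then*
$$T_d(z)\equiv\tau-p^2/\tau\pmod{p^3}.$$
*If $p\equiv-1\pmod d$ then, modulo $p^3$,*
$$T_3(z)\equiv\frac{p(p-3z)}8\binom{(p-1)/2}{(p-5)/6}^{-2},\qquad T_4(z)\equiv\frac{(p-4z)(5p-4z)}{27\kappa}\binom{\lfloor p/3\rfloor}{\lfloor p/12\rfloor}^{-2},$$
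*where $\kappa=-1$ for $p\equiv7\pmod{12}$ and $\kappa=2$ for $p\equiv11\pmod{12}$.*

Theorem 3 contains the conjectures modulo $p^3$ displayed in the introduction of [S], and Conjecture 5.1 there. The case $d=3$ is known [ML]. I have not found a proof of the case $d=4$ in the literature.

The expansion we use is a case of Minton's summation formula [M]. Such formulas were applied to other supercongruences in [DFLST], following an idea of Zudilin. The summation over $n$ in Step 1 below is Sun's, but we keep its result exact instead of expanding it in powers of $p$.

## 2. The partial fraction expansion

### Preliminaries

Let $p$ be an odd prime and $H_n=\sum_{j=1}^n1/j$. Let $(a)_k^*$ be the product $(a)_k$ with its factors divisible by $p$ omitted. For $\theta,c\in\mathbb Z_p$, expansion to first order gives
$$(j+1+p\theta)_r\equiv\frac{(j+r)!}{j!}\bigl(1+p\theta(H_{j+r}-H_j)\bigr)\pmod{p^2}\qquad(j,r\ge0,\ j+r<p),\tag{1}$$
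$$(c)_p^*\equiv(-1)^j\,j!\,(p-1-j)!\pmod{p^2}\qquad(j=\langle-c\rangle).\tag{2}$$
In (2) the linear term vanishes because $H_{p-1}\equiv0\pmod p$.

Morita's function $\Gamma_p:\mathbb Z_p\to\mathbb Z_p^\times$ preserves congruences modulo $p^r$. It satisfies $\Gamma_p(a+k)=(-1)^k(a)^*_k\,\Gamma_p(a)$ for integers $k\ge0$, and
$$\Gamma_p(a)\Gamma_p(1-a)=-(-1)^{\langle-a\rangle}.\tag{3}$$
See [R, Ch. VII]. For $a,v\in\mathbb Z_p$ put $[a]_v=\Gamma_p(a+v)/\Gamma_p(a)$. For integers $k\ge0$ it follows that
$$[a]_k=(-1)^k(a)^*_k,\qquad \frac{[a+k]_v}{[a]_v}=\frac{(a+v)_k^*}{(a)_k^*}.\tag{4}$$

### Two lemmas

Let $\alpha,\beta,\gamma,\delta\in\mathbb Z_p$ satisfy
$$\alpha+\beta+\gamma+\delta=3,\qquad\gamma\equiv\delta\equiv1\pmod p.\tag{5}$$
For $b\in\mathbb Z_p$ with $(b)_p\neq0$ put
$$u_k=\frac{(\alpha)_k(\beta)_k(\gamma)_k(\delta)_k}{k!^4},\qquad S(b)=\sum_{k=0}^{p-1}\frac{u_k}{k+b},\qquad \ell=\langle-b\rangle.$$
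Let $m=\langle\alpha-1\rangle$ and $m'=p-1-m$. Then $A=\alpha-m$ and $B=\beta-m'$ are both $\equiv1\pmod p$, so $(A)_k$ and $(B)_k$ are units for $k<p$. Define
$$R(X)=\frac{(p-1)!}{(X)_p}\cdot\frac{(A-X)_m(B-X)_{m'}}{(A)_m(B)_{m'}},\qquad w_k=\frac{(A)_k(B)_k(\gamma)_k(\delta)_k}{(1-p)_k\,k!^3}\quad(0\le k<p).$$

**Lemma 1.** *We have $w_\ell\equiv1\pmod{p^2}$ and $S(b)\equiv w_\ell R(b)\pmod{p^2}$.*

*Proof.* The numerator of $R$ has degree $p-1$, so $R(X)=\sum_{k=0}^{p-1}r_k/(X+k)$. The residues are
$$r_k=(-1)^k\binom{p-1}k\frac{(A+k)_m(B+k)_{m'}}{(A)_m(B)_{m'}}=\frac{(1-p)_k}{k!}\cdot\frac{(\alpha)_k(\beta)_k}{(A)_k(B)_k}\in\mathbb Z_p.$$
Here we used $(A)_k(A+k)_m=(A)_m(\alpha)_k$ and its analogue for $B$. Thus $u_k=w_kr_k$.

Write $\varepsilon_1,\dots,\varepsilon_4$ for $A-1,\ B-1,\ \gamma-1,\ \delta-1$. These are multiples of $p$, and by (5) their sum is $-p$. Put $c=\sum_{i<i'}\varepsilon_i\varepsilon_{i'}\in p^2\mathbb Z_p$. For $p\nmid j$,
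$$\rho(j):=\frac{\prod_{i=1}^4(1+\varepsilon_i/j)}{1-p/j}\equiv1+\frac c{j^2}\pmod{p^3}.\tag{6}$$
Hence $w_k=\rho(1)\cdots\rho(k)\equiv1\pmod{p^2}$ for every $k<p$. Since $b+k$ is a unit for $k\ne\ell$,
$$S(b)-w_\ell R(b)=\sum_{k\ne\ell}\frac{(w_k-w_\ell)\,r_k}{b+k}\equiv0\pmod{p^2}.\qquad\blacksquare$$

The next lemma expresses the sum through its own summand $u_k$, continued $p$-adically to $k=-b$.

**Lemma 2.** *If $p>3$ and $\ell\le\min(m,m')$, then*
$$(b+\ell)\,S(b)\equiv U(-b)\pmod{p^3},\qquad\text{where}\quad U(v)=\frac{[\alpha]_v[\beta]_v[\gamma]_v[\delta]_v}{[1]_v^4}.$$

*Proof.* Put
$$W(v)=\frac{[A]_v[B]_v[\gamma]_v[\delta]_v}{[1-p]_v[1]_v^3}.$$
For an integer $v\ge0$ this is the product of the $\rho(j)$ with $1\le j\le v$ and $p\nmid j$. By (6) and $\sum_{j=1}^{p-1}j^{-2}\equiv0\pmod p$, its value modulo $p^3$ depends only on $v$ modulo $p$. By continuity, $W(-b)\equiv w_\ell\pmod{p^3}$.

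Next, (4) gives
$$\frac{U(-b)}{W(-b)}=\frac{(A-b)_m^*}{(A)_m}\cdot\frac{(B-b)_{m'}^*}{(B)_{m'}}\cdot\frac{(1-p)_p^*}{(1-p-b)_p^*}.$$
The first two stars omit nothing, because $A-b\equiv B-b\equiv\ell+1\pmod p$ and both $\ell+m$ and $\ell+m'$ are less than $p$. The last quotient equals $(p-1)!\,(b+\ell)/(b)_p$. So the right side is $(b+\ell)R(b)$, which is a unit. Now multiply the congruence of Lemma 1 by $b+\ell\in p\mathbb Z_p$. $\blacksquare$

## 3. Proof of Theorem 1

Put $e=d-1$ and $b=1/d$.

### Step 1. Each sum has the form $\frac pdS(\frac1d)$

We use the identities
$$\frac{D_n}{16^n}=\sum_{k=0}^n\binom{2k}k\frac{(3k)!}{k!^3}\frac{\binom{n+2k}{3k}}{(-16)^k},\qquad \frac{D_n}{4^n}=\sum_{k=0}^n\binom{2k}k\frac{(3k)!}{k!^3}\frac{\binom{n+k}{3k}}{16^k},$$
$$\frac{b_n}{(-27)^n}=\sum_{k=0}^n\frac{(4k)!}{k!^4}\frac{\binom{n+3k}{4k}}{(-27)^k},\qquad \frac{b_n}{(-3)^n}=\sum_{k=0}^n\frac{(4k)!}{k!^4}\frac{\binom{n+k}{4k}}{(-27)^k}.$$
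The last one restates the definition of $b_n$. For the other three see [Ro], [CZ] and [S′]. Sum over $n$, using
$$\sum_{n=0}^{p-1}\binom{n+i}{i+j}=\binom{p+i}{i+j+1}=(-1)^j\,\frac{p\,(1+p)_i(1-p)_j}{(i+j+1)!}.$$
For $z=\pm p$ this gives the following exact formulas, which hold by definition for $z=0$:
$$T_3(z)=\sum_{k=0}^{p-1}\frac p{3k+1}\binom{2k}k\frac{(1+z)_{2k}(1-z)_k}{16^k\,k!^3},\qquad T_4(z)=\sum_{k=0}^{p-1}\frac p{4k+1}\frac{(1+z)_{3k}(1-z)_k}{27^k\,k!^4}.$$
Since $(1+z)_{ek}=e^{ek}\prod_{j=1}^e\bigl(\frac{j+z}e\bigr)_k$, we obtain $T_d(z)=\frac pdS(b)$ with
$$(\alpha,\beta,\gamma,\delta)=\begin{cases}\bigl(\frac12,\ \frac{1+z}2,\ \frac{2+z}2,\ 1-z\bigr)&(d=3),\\[2pt] \bigl(\frac{1+z}3,\ \frac{2+z}3,\ \frac{3+z}3,\ 1-z\bigr)&(d=4).\end{cases}$$
Both quadruples satisfy (5), and in both cases $\min(m,m')=\lfloor p/e\rfloor$.

### Step 2. The case $p\equiv-1\pmod d$

The integer $h=(p+1)/d$ satisfies $h\equiv b\pmod p$ and $h\le p/e$. So $(A-b)_m$ and $(B-b)_{m'}$ each have an $h$th factor, and that factor is divisible by $p$. The only factor of $(b)_p$ divisible by $p$ is $ep/d$. Hence $R(b)\equiv0\pmod p$, and Lemma 1 gives $T_d(z)\equiv0\pmod{p^2}$.

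### Step 3. The case $p\equiv1\pmod d$

Put $f=(p-1)/d$ and $v=-1/d$. Then $\ell=f\le p/e$ and $b+\ell=p/d$. Lemma 2 gives
$$T_d(z)\equiv U(v)\pmod{p^3}.\tag{7}$$

Let $\omega(a)=\lim_r a^{p^r}$ be the Teichmüller character, and let $\chi=\omega^{-f}$, a character of order $d$. For $N=(p^r-1)/d$, exactly $efp^{r-1}$ of the integers $1,\dots,eN$ are prime to $p$. Therefore
$$\prod_{j=1}^e\Bigl[\frac{j+z}e\Bigr]_N=e^{-efp^{r-1}}[1+z]_{eN}.$$
Letting $r\to\infty$ gives
$$\prod_{j=1}^e\Bigl[\frac{j+z}e\Bigr]_v=\chi(e^e)\,[1+z]_{ev}.\tag{8}$$
Also, (3) and $\Gamma_p(1+z)=-\Gamma_p(z)$ give
$$[1+z]_{ev}[1-z]_v=\frac{\Gamma_p(\frac1d+z)\,\Gamma_p(1-\frac1d-z)}{\Gamma_p(1+z)\,\Gamma_p(1-z)}=-(-1)^f=-\chi(-1).\tag{9}$$
By (8) and (9), $U(v)$ does not depend on $z$.

Put $K=[1]_{2v}/[1]_v^2$. For $d=3$, take $z=0$. Then $U(v)=([\frac12]_v/[1]_v)^2$, and $[\frac12]_v/[1]_v=\chi(4)K$ by (8). For $d=4$, (8) and (9) give $U(v)=-\chi(-27)/[1]_v^4$, while $[1]_{2v}^2=\Gamma_p(\frac12)^2=-1$ by (3). Thus
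$$U(v)=\chi(16)K^2\quad(d=3),\qquad U(v)=K^2/\chi(-3)\quad(d=4).\tag{10}$$

### Step 4. Passing to a Jacobi sum

Let $J=\sum_{t\in\mathbb F_p}\chi(t)\chi(1-t)$. We claim that
$$J\equiv-K\pmod{p^2}.\tag{11}$$
(For $d=4$ this is essentially the Chowla–Dwork–Evans congruence, of which Pan [P] gave an elementary proof.)

Put $\Delta=H_{2f}-H_f$. Since $v\equiv f+pf\pmod{p^2}$, formulas (2) and (4) give $[1]_{jv}\equiv(p-1)!^{\,jf}(1+jpf)_{jf}\pmod{p^2}$ for $j=1,2$. By (1),
$$K\equiv\binom{2f}f(1+2pf\Delta)\pmod{p^2}.$$

On the other hand, the substitution $t\mapsto t/(t-1)$ gives
$$J=\sum_t(-t)^{-f}\,\omega(1-t)^{2f},$$
where $t$ now runs over the $(p-1)$st roots of unity in $\mathbb Z_p$. If $\eta$ is a unit or zero, then
$$\omega(\eta)^{2f}\equiv\eta^{2f}(\eta^{p-1})^{2f}\equiv(1-2f)\,\eta^{2f}+2f\,\eta^{2f+p-1}\pmod{p^2}.$$
Insert $\eta=1-t$ and expand by the binomial theorem. Only the powers $t^f$ and $t^{f+p-1}$ survive the summation over $t$, so
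$$J\equiv(p-1)\Bigl((1-2f)\binom{2f}f+4f\binom{2f+p-1}f\Bigr)\pmod{p^2}.$$
By (1),
$$4f\binom{2f+p-1}f=4f\,\frac{f+p}{2f+p}\binom{2f+p}f\equiv\binom{2f}f(2f+p+2pf\Delta)\pmod{p^2}.$$
Hence $J\equiv-\binom{2f}f(1+2pf\Delta)\pmod{p^2}$, which proves (11).

### Step 5. The quadratic forms

Put $\lambda=(\chi(4)J)^2$ if $d=3$, and $\lambda=J^2/\chi(-3)$ if $d=4$. By (7), (10) and (11), $\lambda$ is a $p$-adic unit and $T_d(z)\equiv\lambda\pmod{p^2}$.

Let $\zeta_n$ denote a primitive $n$th root of unity, so that $J\in\mathbb Z[\zeta_d]$, and let $g$ denote the Gauss sum. We use the standard identities [IR, Ch. 8]
$$J\bar J=p,\qquad g(\chi)^2=J\,g(\chi^2),\qquad g(\psi)g(\bar\psi)=\psi(-1)p\quad(\psi\ne1).$$
The first gives $\bar\lambda=p^2/\lambda\equiv0\pmod{p^2}$. So it suffices to prove
$$\lambda+\bar\lambda=\tau.\tag{12}$$

*Let $d=3$.* Pairing $t$ with $1-t$ in the definition of $J$ gives $J\equiv\chi(1/4)\pmod2$ in $\mathbb Z[\zeta_3]$. Thus $\chi(4)J\in1+2\mathbb Z[\zeta_3]$, so $\chi(4)J=x+y\sqrt{-3}$ with integers $x,y$. Then $p=x^2+3y^2$, and $\lambda+\bar\lambda=2x^2-6y^2=4x^2-2p$.

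*Let $d=4$.* Cubing termwise gives $g(\chi)^3\equiv\chi(3)g(\bar\chi)\pmod3$. Hence
$$pJ^2=g(\chi)^4\equiv\chi(-3)\,p\pmod 3,$$
so $\lambda\equiv1\pmod3$ in $\mathbb Z[i]$. The units of $\mathbb Z[i]$ are $1$, $i^2$ and $-(1\pm i)^2/2$. So there is $\xi\in\mathbb Z[i]$ such that either
$$\lambda=\xi^2,\quad\xi\bar\xi=p,\qquad\text{or}\qquad\lambda=-\xi^2/2,\quad\xi\bar\xi=2p.$$
In both cases $\xi^2=1$ in the field $\mathbb Z[i]/(3)$. Therefore $\xi=x+3yi$ with $3\nmid x$, and $\xi\bar\xi=x^2+9y^2\equiv1\pmod3$.

In the first case $p\equiv1\pmod{12}$ and $\lambda+\bar\lambda=2x^2-18y^2=4x^2-2p$. In the second case $p\equiv5\pmod{12}$ and $\lambda+\bar\lambda=9y^2-x^2=2p-2x^2$. This proves (12) and Theorem 1. $\blacksquare$

## 4. The general congruences

**Proof of Theorem 2.** Apply Lemma 1 to $(\alpha,\beta,\gamma,\delta)=(1+a,-a,1,1)$, for which $u_k=\binom ak\binom{-1-a}k$. Write $a=m+pt$, so that $A=1+pt$ and $B=1-p(t+1)$. Reversing the order of the factors gives
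$$(A-b)_m(B-b)_{m'}=(b-a)_m(b+a+1)_{m'},\qquad(A)_m(B)_{m'}=(-1)^m(1+pt)_{p-1}.$$
So we may take $w=w_\ell\,(p-1)!/(1+pt)_{p-1}$, which is $\equiv1\pmod{p^2}$ by (2). $\blacksquare$

Keep this notation, and let $S$ be the sum in Theorem 2. Write $b=h+ps$ with $h=\langle b\rangle$.

**Corollary** ([S, Theorems 2.1, 3.1, 4.1]). *Suppose that $h\ne0$ and $s\not\equiv-1\pmod p$. The following hold modulo $p^2$.*

*(i) If $h\le\min(m,m')$, then*
$$S\equiv\frac{p(s+t+1)(s-t)}{b^2(s+1)\binom mh\binom{m'}h}.$$

*(ii) If $m<h\le m'$, then*
$$S\equiv\frac{s+t+1}{b(s+1)}\frac{\binom{h-1}m}{\binom{p-1-h}m}\Bigl(1+p\frac{s+1}b+p(2s+1)H_{h-1}-p(s-t)H_{h-m-1}-p(s+t+1)H_{h+m}\Bigr).$$

*(iii) If $b=-a$ and $1\le m<p/2$, so that the hypothesis on $s$ reads $p\nmid t$, then*
$$pS\equiv(-1)^{m-1}\binom{2m}m\Bigl(\frac1t+2p(H_{2m}-H_m)\Bigr).$$

*(iv) If $a=-1/2$, $h>p/2$ and $j=h-\frac{p+1}2$, then*
$$pS\equiv\frac{\binom{2j}j^2}{(s+1)16^j}\bigl(1+p(2s+1)(H_{p-h}-H_j)\bigr).$$

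*Proof.* (i) For any parameters satisfying (5) and $1\le h\le\min(m,m')$, we have
$$\frac{(A-b)_m^*}{(A)_m}\equiv\frac{(-1)^{h-1}(h-1)!\,(m-h)!}{m!}=\frac{(-1)^{h-1}}{h\binom mh}\pmod p.$$
The same holds for $B$ and $m'$, and $(b)_p^*\equiv(p-1)!\pmod p$. Restoring the three omitted factors and applying Lemma 1 gives
$$S(b)\equiv\frac{(A-1-ps)(B-1-ps)}{p(s+1)\,b^2\binom mh\binom{m'}h}\pmod{p^2}.\tag{13}$$
Now insert $A-1=pt$ and $B-1=-p(t+1)$.

In the remaining cases we expand $P$ by (1) and (2), using $H_{p-1-k}\equiv H_k\pmod p$. The factor $w$ can be dropped, because $P\in\mathbb Z_p$ in (ii) and $pP\in\mathbb Z_p$ in (iii) and (iv).

(ii) We have
$$P=\frac{(b+pt)_p}{(b)_p}\cdot\frac1{b+pt}\cdot\frac{\bigl(h-m+p(s-t)\bigr)_m}{\bigl(p-h-m-p(s+t+1)\bigr)_m}.$$
By (2), the first quotient is $\equiv(s+t+1)/(s+1)$. By (1), the rest is congruent to
$$\frac{\binom{h-1}m}{b\binom{p-1-h}m}\Bigl(1-\frac{pt}b+p(s-t)(H_{h-1}-H_{h-m-1})+p(s+t+1)(H_h-H_{h+m})\Bigr).$$
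Finally use $H_h\equiv H_{h-1}+1/b\pmod p$.

(iii) Here $(b)_p=-pt\,(b)_p^*$, and $(b)_p^*\equiv(-1)^m m!\,m'!$ by (2). Hence
$$pP\equiv-\frac{(-2a)_m}{t\,m!}=(-1)^{m-1}\frac{(m+1+2pt)_m}{t\,m!},$$
and (1) gives the claim.

(iv) Here $m=m'=(p-1)/2$ and $\ell=p-h=m-j$. So
$$pP=\frac{(-1)^m\bigl(j+1+p(s+\frac12)\bigr)_m^2}{(s+1)(b)_p^*}\equiv\frac{(-1)^j(m+j)!}{j!^2(m-j)!}\cdot\frac{1+p(2s+1)(H_{p-h}-H_j)}{s+1}.$$
The first factor on the right equals $\prod_{i=1}^j\frac{(2i-1)^2-p^2}{4i^2}$, which is $\equiv\binom{2j}j^216^{-j}$. $\blacksquare$

Sun also records (iii) and (iv) in equivalent forms, which follow from (1). For (iii), use
$$\binom{m'}m\equiv(-1)^m\binom{2m}m\bigl(1-p(H_{2m}-H_m)\bigr)\pmod{p^2}.$$
For (iv), use
$$\binom{2i}i^216^{-i}=\binom{m-p/2}{i}^2\equiv\binom mi^2\bigl(1+p(H_{m-i}-H_m)\bigr)\pmod{p^2}$$
with $i=j$ and $i=\ell$, together with the classical congruence $pH_m\equiv2-2^p\pmod{p^2}$. The sum in (iv) may also be stopped at $k=m$, since $p^2\mid u_k$ for $m<k<p$.

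## 5. Supplement: proof of Theorem 3

**The case $p\equiv1\pmod d$.** The Gross–Koblitz formula [GK] gives $J=-\Gamma_p(\frac1d)^2/\Gamma_p(\frac2d)$, which equals $-K$ by (3). So (11) is an equality, and (7) and (10) give $T_d(z)\equiv\lambda\pmod{p^3}$. By (12),
$$\lambda=\tau-p^2/\lambda\equiv\tau-p^2/\tau\pmod{p^3}.$$

**The case $p\equiv-1\pmod d$.** Apply (13) to the parameters of Step 1, with $b=1/d$, $h=(p+1)/d$ and $s=-1/d$. The numbers $A-1$ and $B-1$ are $-p/2$ and $(z-p)/2$ when $d=3$. When $d=4$ they are $(z-p)/3$ and $(z-2p)/3$, in some order. With $\mu=\lfloor p/3\rfloor$ we get
$$T_3(z)\equiv\frac{p(p-3z)}{8\binom{(p-1)/2}h^2},\qquad T_4(z)\equiv\frac{(p-4z)(5p-4z)}{27\binom\mu h\binom{p-1-\mu}h}\pmod{p^3}.$$
For $d=3$ this is the claim, since $\frac{p-1}2-h=\frac{p-5}6$.

For $d=4$ we have $\mu-h=\lfloor p/12\rfloor$. It remains to show that $Q=\binom{p-1-\mu}h\big/\binom\mu h$ is congruent to $\kappa$. From here on all congruences are modulo $p$.

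Put $q=(p-1)/2=2h-1$. Then $q!^2\equiv1$ and $2^q\equiv(-1)^h$. Also
$$j!\,(j+q)!\equiv q!\,(2j)!/4^j\qquad(0\le j\le q).$$
Use this first with $j=\mu-h+1$, and then with $j=\nu:=2\mu-q$. It gives
$$Q\equiv(-1)^h\frac{(\mu-h)!\,(\mu+h)!}{\mu!^2}\equiv(-1)^h\frac{q!\,\nu!}{2^\nu\mu!^2}\equiv\frac{2^{q-3\nu}(2\nu)!}{\mu!^2(2\mu)!}.$$
By Wilson's theorem, $\mu!\,(p-1-\mu)!\equiv(-1)^{\mu+1}$.

- If $p=3\mu+1$, then $2\nu=\mu$ and $3\nu=q$. So $Q\equiv1/(\mu!\,(2\mu)!)\equiv-1$.
- If $p=3\mu+2$, then $2\nu=\mu-1$ and $3\nu=q-2$. So $Q\equiv4(2\mu+1)/\mu\equiv2$.

This proves Theorem 3. $\blacksquare$
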